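\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\stackrel{d}{\to}}
\newcommand{\mle}{\hat\theta_n^{MLE}}
\newcommand{\mple}{\hat\theta_n^{MPLE}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bj}{\mathbf j}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sat}{Sat}

\title{Inference in Ising models on sparse and irregular expanders}
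\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit of experiments for the one parameter Ising model, at low and at critical temperature, on every graph sequence with a spectral gap, a Perron vector with comparable entries, and degrees above a large constant. The graphs need not be dense, regular or random. At low temperature the model is locally asymptotically normal. Around a graph dependent critical point, the limit is the quartic Curie--Weiss experiment if the degrees diverge, however slowly. For bounded degrees it is the product of this experiment and a Gaussian shift. We deduce the limit law of the maximum likelihood estimator and the local powers of tests. We also show that pseudo-likelihood loses the optimal rate at criticality for all degrees $1\ll d\ll n$.
\end{abstract}

\section{Introduction}

Consider the problem of learning the inverse temperature $\theta$ of an Ising model from one configuration on a known graph. Rates of convergence for the pseudo-likelihood estimator of Besag \cite{Besag} are available in great generality \cite{Chatterjee,BM}. Questions of optimality are harder, because they require the local behavior of the log normalizing constant up to an error $o(1)$. The maximum likelihood estimator was analyzed on the complete graph in \cite{CG}. Xu and Mukherjee \cite{XM} derived the limit of experiments on dense regular graphs with a spectral gap. It is Gaussian for $\theta>1$, and a quartic exponential family at $\theta=1$. They asked what happens on graphs which are not dense, or not regular.

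There are several partial answers. Deb and Mukherjee \cite{DM} show that the magnetization has Curie--Weiss fluctuations on $d$-regular graphs with a spectral gap if $d\gg\sqrt n$, with an extra logarithm at criticality. Deb \cite{Deb} proves central limit theorems at scale $\sqrt n$ for the pseudo-likelihood estimator on a wide class of graphs, including approximately regular graphs of any diverging degree. For sparser graphs, the critical magnetization is understood in random ensembles. See Kabluchko, L\"owe and Schubert \cite{KLS} for directed Erd\H{o}s--R\'enyi graphs, and Prodromidis and Sly \cite{PS} for random regular and Erd\H{o}s--R\'enyi graphs of fixed average degree. Limits of experiments on inhomogeneous random graphs at high temperature are found in \cite{MBCB}.

In this paper we treat deterministic graphs whose degrees range from a large constant to order $n$, and we drop regularity. Three effects appear which are absent in \cite{XM}. The critical window moves away from $\theta=1$. For bounded degrees, the critical experiment gains a Gaussian factor. Finally, the pseudo-likelihood estimator can be inefficient at low temperature, and it converges at a slower rate than the maximum likelihood estimator at criticality.

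\section{Main results}

\subsection{Formal set up}

Let $Q=Q_n$ be a known symmetric $n\times n$ matrix with non-negative entries and zero diagonal. It is scaled so that its eigenvalues are $1=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_n$. We observe $X\in\{-1,1\}^n$ with law
\[
\P_\theta(X=x)=\exp\big(\theta H(x)-Z_n(\theta)\big),\qquad H(x):=\tfrac12x^TQx .
\]
Throughout, we assume that there are constants $\Lambda\ge1$ and $\gamma\in(0,1]$, free of $n$, and a vector $v$ with $Qv=v$ and $\sum_iv_i^2=n$, such that
\begin{equation}\label{eq:assume}
\Lambda^{-1}\le v_i\le\Lambda\quad\text{for all }i,\qquad\qquad \lambda_2\le1-\gamma .
\end{equation}
Nothing is assumed about $\lambda_n$, so bipartite graphs are allowed. We call $Q$ regular if $v=\mathbf 1$. Set
\[
\eps=\eps_n:=\max_{i,j}Q_{ij},\qquad s_n^2:=\sum_{i,j}Q_{ij}^2,\qquad M:=v^TX,\qquad t:=QX .
\]
The row sums of $Q$ lie in $[\Lambda^{-2},\Lambda^2]$, so $n\eps\ge\Lambda^{-2}$ and $1\le s_n^2\le\Lambda^2n\eps$. For the scaled adjacency matrix of a $d$-regular graph, $\eps=1/d$ and $s_n^2=n/d$. The hypotheses of \cite{XM} imply \eqref{eq:assume} for large $n$, together with $v=\mathbf 1$ and $\eps=O(1/n)$.

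We write $\|\cdot\|$ for the Euclidean norm. Functions and products of vectors are taken coordinatewise. The positive constants $c,C$ may change from line to line, and are free of $n$ and $\eps$.

\subsection{Experiments, estimators and tests}

As in \cite[Chapter 9]{vdV}, a sequence of experiments indexed by $h\in\R$ converges if, for each base point $h_0$, the finite dimensional distributions of the likelihood ratio process converge under $h_0$. We denote this by $\stackrel{\rm Exp}{\longrightarrow}$.

The maximum likelihood estimator $\mle$ is the real root of $Z_n'(\theta)=H(X)$. The maximum pseudo-likelihood estimator $\mple$ is the real root of
\[
S(\theta):=\sum_{i=1}^n t_i\big(X_i-\tanh(\theta t_i)\big).
\]
Each limit theorem for an estimator includes the claim that it exists with probability tending to $1$.

We consider the three one sided tests of \cite{XM}, at exact level $\alpha\in(0,1)$. The NP test rejects for large $H(X)$, and the PL test for large $\mple$. The MS test rejects for large $(w^TX)^2$ at low temperature, with $w$ defined below, and for large $M^2$ at criticality. For regular $Q$ both versions reject for large $\bar X^2$. The powers against the alternative $\theta_n$ are denoted by $\beta_{NP}$, $\beta_{PL}$ and $\beta_{MS}$.

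\subsection{Statement of main results}

\subsubsection{The low temperature regime}

\begin{defn}
For $\theta_0>1$, let $m\in(0,1)^n$ be the unique positive solution of $m=\tanh(\theta_0Qm)$ (see Section \ref{sec:low}). Put $w:=Qm$, $K:=\mathrm{diag}(1-m_i^2)$, and
\[
R_n:=\frac1n\,w^T(K^{-1}-\theta_0Q)^{-1}w,\qquad
V_n:=\frac{n\,w^T(K-\theta_0KQK)w}{(w^TKw)^2}.
\]
Let $W\sim N(0,1)$, and let $z_\alpha$ be its upper $\alpha$ quantile.
\end{defn}

\begin{thm}\label{thm:low}
Let $\theta_0>1$. There is $\eps_0=\eps_0(\theta_0,\Lambda,\gamma)>0$ such that the following hold if $\eps_n\le\eps_0$. Set $I_n:=Z_n''(\theta_0)$ and $\theta_n:=\theta_0+h/\sqrt{I_n}$.
\begin{enumerate}
\item[(a)] We have $I_n\asymp n$ and $\{\P_{\theta_n}\}_{h\in\R}\stackrel{\rm Exp}{\longrightarrow}\{N(h,1)\}_{h\in\R}$. If $\eps_n\to0$, then $I_n=nR_n+o(n)$.
\item[(b)] Under $\P_{\theta_0}$ we have $\sqrt{I_n}(\mle-\theta_0)\dto W$. If $\eps_n\to0$, then also $\sqrt{n/V_n}\,(\mple-\theta_0)\dto W$.
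\item[(c)] For testing $\theta_0$ against $\theta_n$ with $h>0$, we have $\beta_{NP}\to\P(W>z_\alpha-h)$. If $\eps_n\to0$, then $\beta_{MS}$ has the same limit, and $\beta_{PL}=\P(W>z_\alpha-h/\sqrt{R_nV_n})+o(1)$.
\end{enumerate}
\end{thm}

\begin{remark}
By Cauchy--Schwarz, $R_nV_n\ge1$, with equality iff $QKw$ is a multiple of $w$. If $Q$ is regular then $m$ is constant, and
\[
R_n=\frac1{V_n}=\frac{m_1^2(1-m_1^2)}{1-\theta_0(1-m_1^2)}.
\]
So the whole low temperature theorem of \cite{XM} holds with $\eps_n=O(1/n)$ weakened to $\eps_n\to0$. Asymptotic normality of $\mple$ is a result of the type proved in \cite{Deb}. The new content of Theorem \ref{thm:low} concerns the likelihood.
\end{remark}

\subsubsection{The critical regime}

\begin{defn}
Let $\mathbb H_h$ be the law with density $\exp(-u^4/12+hu^2/2-F(h))$, where $F(h)$ is the log normalizing constant. Let $U_h\sim\mathbb H_h$ be independent of $W$. Put $\kappa_n:=\frac1n\sum_iv_i^4$.
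\end{defn}

\begin{thm}\label{thm:crit}
There is $\eps_0=\eps_0(\Lambda,\gamma)>0$ such that, if $\eps_n\le\eps_0$, there are numbers
\begin{equation}\label{eq:const}
\theta_n^*=1+O(\eps_n),\quad a_n=\kappa_n^{-1/2}+O(\sqrt{\eps_n}),\quad b_n=\kappa_n^{-1/4}+O(\sqrt{\eps_n}),\quad \sigma_n^2\asymp s_n^2/n
\end{equation}
with the following properties. Set $\theta_n:=\theta_n^*+h/(a_n\sqrt n)$, and pass to any subsequence along which $\sigma_n\to\sigma\ge0$. (If $\eps_n\to0$, then $\sigma=0$ and no subsequence is needed.) Put $T_h:=U_h^2/2+\sigma W+\sigma^2h$.
\begin{enumerate}
\item[(a)] We have
\[
\{\P_{\theta_n}\}_{h\in\R}\stackrel{\rm Exp}{\longrightarrow}\{\mathbb H_h\otimes N(\sigma h,1)\}_{h\in\R},
\]
and $M/(b_nn^{3/4})\dto U_h$ under $\P_{\theta_n}$.
\item[(b)] For every $h$, we have $\P_{\theta_n^*}\big(a_n\sqrt n(\mle-\theta_n^*)\le h\big)\to\P(T_0\le\E T_h)$.
\item[(c)] Let $q_\alpha$ and $q'_\alpha$ be the upper $\alpha$ quantiles of $T_0$ and $U_0^2$. For testing $\theta_n^*$ against $\theta_n$ with $h>0$,
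\[
\beta_{NP}\to\P(T_h>q_\alpha),\qquad \beta_{MS}\to\P(U_h^2>q'_\alpha).
\]
These limits are equal iff $\sigma=0$.
\end{enumerate}
The same conclusions hold if $h$ is replaced by $h_n\to h$ in the definition of $\theta_n$.
\end{thm}

\begin{remark}
If $\eps_n=o(n^{-1/2})$, then $\theta_n^*$ may be replaced by $1$. This recovers the corresponding statements of \cite{XM}. For sparser graphs the shift is necessary. On a $d$-regular graph, iterating \eqref{eq:exit} below with singletons gives
\[
\E_\theta M^2/n\le1+\theta\sum_{l\ge0}\big(\theta(1-1/d)\big)^l,
\]
while part (a) gives $\E_{\theta_n^*}M^2\ge cn^{3/2}$. Hence $1/d-Cn^{-1/2}\le\theta_n^*-1\le C/d$. So $\theta=1$ is outside the critical window when $d\ll\sqrt n$.
\end{remark}

On dense regular graphs, $\mple$ is $\sqrt n$-consistent at criticality \cite{XM}. The next theorem shows that this fails at all intermediate degrees. Its condition $s_n^2\asymp n\eps_n$ holds for every scaled adjacency matrix.

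\begin{thm}\label{thm:pl}
Suppose that $\eps_n\to0$ and $s_n^2\asymp n\eps_n\to\infty$. Put $\varrho_n:=\sum_{j\ge2}\lambda_j^2/(1-\lambda_j)\asymp s_n^2$. With $\theta_n$ as in Theorem \ref{thm:crit}, under $\P_{\theta_n}$ we have
\[
\Big(\frac{M}{b_nn^{3/4}},\ \frac{M^2/n+\varrho_n}{\sqrt2\,s_n}\,\big(\mple-\theta_n\big)\Big)\dto(U_h,W).
\]
Thus the error of $\mple$ has exact order $s_n/(\sqrt n+s_n^2)\gg n^{-1/2}$. For testing $\theta_n^*$ at a level $\alpha\le1/2$, we have $\limsup\beta_{PL}\le\alpha$ for every $h>0$.
\end{thm}

\subsection{Examples}

For $d$-regular graphs with a spectral gap, the critical regime looks as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Degree & Limit experiment & Error of MLE & Error of MPLE\\ \hline
$d\asymp n$ (see \cite{XM}) & $\mathbb H_h$ & $n^{-1/2}$ & $n^{-1/2}$\\
$\sqrt n\le d\ll n$ & $\mathbb H_h$ & $n^{-1/2}$ & $d^{-1/2}$\\
$1\ll d\le\sqrt n$ & $\mathbb H_h$ & $n^{-1/2}$ & $(d/n)^{1/2}$\\
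$d$ large and fixed & $\mathbb H_h\otimes N(\sigma h,1)$, $\sigma^2\asymp1/d$ & $n^{-1/2}$ & not treated here\\ \hline
\end{tabular}
\end{center}

For an irregular example, take the complete bipartite graph with parts of sizes $n/3$ and $2n/3$. Then $m$ takes a different value on each part, and
\[
\theta_0(QKw)_i/w_i=(1-m_j^2)\artanh(m_j)/m_j
\]
for $j$ in the part opposite to $i$. The right side is strictly decreasing in $m_j$. So $R_nV_n$ is a constant larger than $1$, and $\mple$ is inefficient at every $\theta_0>1$.

\subsection{Main contributions and future scope}

The proofs in \cite{XM} rest on contiguity with the Curie--Weiss model, which they establish for bounded $s_n$. We replace it by two different arguments.

At criticality we use a Gaussian auxiliary variable, as in \cite{DM,XM}, but only to remove a small part of the top eigenvalue. We then prove that the free energy of the remaining model has six derivatives bounded uniformly in $n$. This follows from a maximum principle for the derivative tensors of solutions of the Poisson equation of Glauber dynamics. Differentiating the Poisson equation is an idea of Helffer and Sj\"ostrand \cite{HS}. For related mixing estimates, including models with a negative rank one term, see \cite{AKV,MS,Wang}.

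At low temperature we bound the susceptibility within a phase. We use the duplicated variables of \cite{Leb}, a local large deviation bound, and a counting scheme modeled on the container method \cite{KW}. For mixing within a phase, including on random regular graphs, see \cite{PaSo}.

The gap in \eqref{eq:assume} cannot simply be dropped, since two disjoint cliques give a product of two quartic experiments. We do not treat small bounded degrees or localized Perron vectors. Our threshold $\eps_0$ in Theorem \ref{thm:low} depends on $\theta_0$.

\subsection{Outline}

Section \ref{sec:proofs} derives the theorems from three lemmas. These lemmas are proved in the appendix (Section \ref{sec:app}).

\section{Proofs of Main Theorems}\label{sec:proofs}

\begin{lem}\label{lem:low}
In the setting of Theorem \ref{thm:low}, the following hold.
\begin{enumerate}
\item[(a)] $Z_n''\asymp n$ uniformly on a neighborhood of $\theta_0$, and $(H-Z_n'(\theta_0))/\sqrt{I_n}\dto W$ under $\P_{\theta_0}$.
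\item[(b)] If $\eps_n\to0$, then $I_n=nR_n+o(n)$. Also, under $\P_{\theta_0}$, the variable $H-|w^TX|$ is within $o_p(\sqrt n)$ of a deterministic sequence.
\item[(c)] If $\eps_n\to0$, then under $\P_{\theta_n}$ we have $\min_\pm\|t\pm w\|^2=o_p(n)$ and
\[
S(\theta_n)\big/\sqrt{w^T(K-\theta_0KQK)w}\dto W.
\]
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:crit}
If $\eps_n\le\eps_0(\Lambda,\gamma)$, there are numbers satisfying \eqref{eq:const}, and numbers $c_n$, with the following property. For $h_n\to h$ and $\theta_n=\theta_n^*+h_n/(a_n\sqrt n)$,
\[
Z_n(\theta_n)-Z_n(\theta_n^*)=c_n(\theta_n-\theta_n^*)+\tfrac12\sigma_n^2h^2+F(h)-F(0)+o(1),
\]
and $M/(b_nn^{3/4})\dto U_h$ under $\P_{\theta_n}$.
\end{lem}

\begin{lem}\label{lem:pl}
In the setting of Theorem \ref{thm:pl}, under $\P_{\theta_n}$ we have
\[
\|t\|^2=\frac{M^2}n+\varrho_n+o_p(s_n^2),\qquad \sum_it_i^4=o_p(s_n^2),\qquad
\Big(\frac M{b_nn^{3/4}},\frac{S(\theta_n)}{\sqrt2s_n}\Big)\dto(U_h,W).
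\]
\end{lem}

We first record a standard argument for exponential families. Let $\theta_n=\theta_n^0+h/r_n$, and let $T^{(n)}$ be $H/r_n$ minus a deterministic centering. Suppose that
\begin{equation}\label{eq:cgf}
\mathcal L_n(h):=\log\E_{\theta_n^0}e^{hT^{(n)}}\to\mathcal L(h):=\log\E e^{hT_0}<\infty\qquad\text{for all }h,
\end{equation}
where $T_0$ has a density and its support is an interval. Let $T_h$ denote the exponential tilt of $T_0$. By convexity, $\mathcal L_n$ and $\mathcal L_n'$ converge locally uniformly. Convergence of moment generating functions gives $T^{(n)}\dto T_h$ under $\P_{\theta_n}$, which determines the limit of $\beta_{NP}$.

The log likelihood ratio of $h$ against $h_0$ is $(h-h_0)T^{(n)}-\mathcal L_n(h)+\mathcal L_n(h_0)$. So the experiments converge to the family of laws of $T_h$. Finally, $r_n(\mle-\theta_n^0)$ is the root of $\mathcal L_n'=T^{(n)}$. As $\mathcal L'$ maps $\R$ onto the interior of the support of $T_0$, this root exists with probability tending to $1$, and
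\[
\P_{\theta_n^0}\big(r_n(\mle-\theta_n^0)\le h\big)\to\P(T_0\le\mathcal L'(h))=\P(T_0\le\E T_h).
\]

\subsection{Proof of Theorem \ref{thm:low}}

Take $T^{(n)}=(H-Z_n'(\theta_0))/\sqrt{I_n}$. By Lemma \ref{lem:low}(a), $T^{(n)}\dto W$ and $\mathcal L_n(h)$ is bounded for each $h$. So \eqref{eq:cgf} holds with $\mathcal L(h)=h^2/2$. This proves the claims on the experiment, on $\mle$ and on $\beta_{NP}$. It also shows that $\P_{\theta_n}$ is contiguous to $\P_{\theta_0}$. The claims on $I_n$ and $\beta_{MS}$ then follow from Lemma \ref{lem:low}(b).

By Lemma \ref{lem:low}(c), under $\P_{\theta_n}$ we have $-S'(\theta)=\sum_it_i^2\sech^2(\theta t_i)=w^TKw+o_p(n)$, uniformly for $|\theta-\theta_0|\le n^{-1/4}$. Since $S$ is decreasing, it has a root in this interval with probability tending to $1$, and $\sqrt{n/V_n}(\mple-\theta_n)\dto W$. This gives the remaining claims. \qed

\subsection{Proof of Theorem \ref{thm:crit}}

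By Lemma \ref{lem:crit}, \eqref{eq:cgf} holds for $T^{(n)}=(H-c_n)/(a_n\sqrt n)$ with $\mathcal L(h)=F(h)-F(0)+\sigma^2h^2/2$. The family $\mathbb H_h\otimes N(\sigma h,1)$ is exponential, with sufficient statistic $(u,z)\mapsto u^2/2+\sigma z$ and cumulant function $\mathcal L$. Together with the limit law of $M$, this gives all the stated limits. If $\sigma=0$, the two limiting tests coincide. If $\sigma>0$, their rejection regions differ on a set of positive measure, so the Neyman--Pearson lemma gives a strict inequality between the powers. \qed

\subsection{Proof of Theorem \ref{thm:pl}}

By Lemma \ref{lem:pl}, uniformly for $\theta\in[0,2]$,
\[
-S'(\theta)=\|t\|^2+O\Big(\sum_it_i^4\Big)=(M^2/n+\varrho_n)(1+o_p(1)).
\]
As $S(\theta_n)=O_p(s_n)=o_p(\varrho_n)$, the root exists with probability tending to $1$ and has the stated limit.

Pass to a subsequence along which $b_n^2\sqrt n/(b_n^2\sqrt n+\varrho_n)\to\ell\in[0,1]$. The difference $\theta_n-\theta_n^*$ is negligible compared to the error of $\mple$. So under $\P_{\theta_n}$,
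\[
\frac{b_n^2\sqrt n+\varrho_n}{\sqrt2s_n}\big(\mple-\theta_n^*\big)\dto\frac W{\ell U_h^2+1-\ell}.
\]
For $\alpha\le1/2$ the limiting critical value is non-negative. Since $U_h^2$ is stochastically increasing in $h$, the limiting power is at most $\alpha$. \qed

\section{Appendix}\label{sec:app}

Section \ref{sec:indep} collects general tools. Section \ref{sec:smooth} proves the smoothness of an auxiliary free energy, which Section \ref{sec:critproof} uses for Lemmas \ref{lem:crit} and \ref{lem:pl}. Section \ref{sec:low} proves Lemma \ref{lem:low}. Throughout, $\eps$ is assumed small enough in terms of the constants already chosen.

\subsection{Independent results}\label{sec:indep}

\subsubsection{Correlation inequalities}

Let $\langle\cdot\rangle$ denote expectation for spins $q\in\{-1,1\}^D$ with weight $e^{q^TJq/2}$, where $J$ is symmetric with non-negative entries. Put $\chi_D(i):=\sum_{j\in D}\langle q_iq_j\rangle$, and $\chi_D(i):=0$ for $i\notin D$. We use the following classical facts.
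\begin{enumerate}
\item[(i)] Increasing functions are positively correlated, in any external field \cite{FKG}. Hence, if $G_1\pm g_1$ and $G_2\pm g_2$ are increasing, then $|\Cov(g_1,g_2)|\le\Cov(G_1,G_2)$.
\item[(ii)] In the external field $zb$, where $b\ge0$ coordinatewise, the mean of each spin is concave in $z\ge0$ \cite{GHS}.
\item[(iii)] The joint cumulant of $q_i,q_j,q_k,q_l$ lies in $[-2\sum_u\langle q_iq_u\rangle\langle q_jq_u\rangle\langle q_kq_u\rangle\langle q_lq_u\rangle,\,0]$ \cite{Leb,Aiz}.
\item[(iv)] If $b\ge0$, there are summable $\alpha_j\ge0$ with $\langle e^{zb^Tq}\rangle=\prod_j(1+\alpha_jz^2)$ for all complex $z$ \cite{New}.
\end{enumerate}
For any set $B$ containing $i$, these give
\begin{equation}\label{eq:exit}
\chi_D(i)\le|B|+\sum_{u\in B\cap D}\ \sum_{l\in D\setminus B}J_{ul}\,\chi_{D\setminus B}(l).
\end{equation}
Indeed, for $j\notin B$, fact (i) bounds $\langle q_iq_j\rangle$ by the mean of $q_j$ given that all spins in $B\cap D$ equal $1$. By (ii), this mean is at most its linearization at zero field. Now sum over $j$.

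\subsubsection{A mean-field bound}

Let $\mathcal I(z):=\int_0^z\artanh$. For $B\subset[n]$, let $Q_B$ be the principal submatrix. Given $b\in\R^B$, put
\[
\mathcal H(u):=\tfrac\theta2u^TQ_Bu+b^Tu,\qquad \Psi(u):=\mathcal H(u)-\sum_{i\in B}\mathcal I(u_i),\qquad u\in[-1,1]^B.
\]
The next bound follows the covering argument of \cite{BaM}.

\begin{ppn}\label{ppn:mf}
For bounded $\theta\ge0$ and convex $\mathcal C\subset[-1,1]^B$,
\[
\log\Big(2^{-|B|}\sum_{x\in\mathcal C\cap\{-1,1\}^B}e^{\mathcal H(x)}\Big)\le\sup_{\mathcal C}\Psi+C\eps^{1/4}|B|.
\]
If $\mathcal C=[-1,1]^B$, the left side is at least $\sup\Psi$.
\end{ppn}

\begin{proof}
The lower bound is the Gibbs variational principle applied to product measures. For the upper bound, let $\zeta=\eps^{1/4}$. Since $\tr Q_B^2\le C\eps|B|$, the eigenvectors with eigenvalue above $\zeta$ span a space of dimension $k\le C\zeta^2|B|$. Split the configurations in $\mathcal C$ into at most $(C/\zeta)^k$ cells whose projections to this space have diameter at most $\zeta\sqrt{|B|}$.

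Let $X$ follow the Gibbs measure on one cell, and let $u\in\mathcal C$ be its mean. By subadditivity of entropy, the logarithm of the contribution of the cell is at most
\[
\Psi(u)+\tfrac\theta2\E(X-u)^TQ_B(X-u)\le\Psi(u)+\tfrac\theta2(\zeta+\zeta^2)|B|.
\]
Summing over the cells completes the proof.
\end{proof}

\subsubsection{The pseudo-likelihood score}

Let $x^i$ be $x$ with coordinate $i$ flipped, and let $\partial_iG(x):=x_i(G(x)-G(x^i))/2$. This function does not depend on $x_i$, so $\partial_i^2=0$. Put $\xi:=X-\tanh(\theta t)$. If $g$ does not depend on $x_i$, then conditioning on the other spins gives
\begin{equation}\label{eq:ibp}
\E_\theta[g\,\xi_iG]=\E_\theta[g\sech^2(\theta t_i)\,\partial_iG].
\end{equation}
Write $S=S(\theta)=t^T\xi$ and $\psi(z)=z\tanh(\theta z)$. Since $S=2H-\sum_j\psi(t_j)$, Taylor's theorem gives
\begin{equation}\label{eq:dS}
\partial_iS=2t_i-(Q\psi'(t))_i+O(\eps).
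\end{equation}
Put $\Gamma:=\sum_it_i\sech^2(\theta t_i)\partial_iS$. The following is a form of the central limit theorem for conditionally centered sums (compare \cite{CJ,Deb}).

\begin{ppn}\label{ppn:stein}
Suppose $r_n\to\infty$, $\E|\Gamma-r_n^2|=o(r_n^2)$ and $\E\|\nabla S\|^2=O(r_n^2)$. Then $S/r_n\dto W$. If also $\E\|t\|_1=o(n^{3/4}r_n)$ and $n^{-3/4}M$ is tight, then $S/r_n$ and $n^{-3/4}M$ are asymptotically independent.
\end{ppn}

\begin{proof}
By \eqref{eq:ibp}, $\E S^2=\E\Gamma=O(r_n^2)$. Let $f,g$ be smooth and bounded, with bounded derivatives. Then \eqref{eq:ibp} and Taylor's theorem give
\[
\E\Big[\frac S{r_n}f\Big(\frac S{r_n}\Big)g\Big(\frac M{n^{3/4}}\Big)\Big]
=\E\Big[\frac\Gamma{r_n^2}f'\Big(\frac S{r_n}\Big)g\Big(\frac M{n^{3/4}}\Big)\Big]
+O\Big(\frac{\E\|\nabla S\|^2}{r_n^3}+\frac{\|g'\|_\infty\E\|t\|_1}{n^{3/4}r_n}\Big).
\]
Taking $g=1$, every subsequential limit of $S/r_n$ satisfies Stein's equation. Under the extra hypotheses it does so conditionally on the limit of $n^{-3/4}M$.
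\end{proof}

\subsection{Smoothness of an auxiliary free energy}\label{sec:smooth}

Constants in this section depend only on $\Lambda$ and $\gamma$. Put $\Pi:=vv^T/n$ and $A:=Q+\Pi$. The entries of $A$ are at most $C\eps$, and its row sums are at most $C$. With $\pi_i:=v_i^2/n$ and $\hat a:=a/v$, define for even $p$
\[
\|a\|_{(p)}:=\Big(\sum_i\pi_i\hat a_i^p\Big)^{1/p},\qquad \ell_a(b):=\sum_i\pi_i\hat a_i^{p-1}\hat b_i .
\]
These norms increase with $p$, and are comparable to the normalized $\ell^p$ norms. If $\|a\|_{(p)}=1$, then $\ell_a$ is the derivative of the norm at $a$. Below, $p\in\{2,4,8,16,32\}$.

\begin{lem}\label{lem:accr}
There is $\eta=\eta(\gamma)\in(0,\gamma/2]$ with the following property. If $|\theta-1|\le\eta/4$, $\|a\|_{(p)}=1$, and $D$ is diagonal with entries in $[0,1]$, then
\[
\ell_a\big(D(\theta Q-\eta\Pi)a\big)\le1-\eta/4.
\]
\end{lem}

\begin{proof}
The Markov kernel $P_{ij}=Q_{ij}v_j/v_i$ is reversible for $\pi$ and has gap at least $\gamma$. Write $f=\hat a$ and $g=Df^{p-1}$, and take norms in $L^p(\pi)$. As $|\pi(gPf)|\le1$, it suffices to show that
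\[
\pi(gPf)-\eta\,\pi(g)\pi(f)\le1-\eta/2 .
\]
This is clear if $\pi(gPf)\le1-2\eta$, so suppose otherwise.

For real $y,z$ and $d\in[0,1]$ we have $dy^{p-1}z\le\frac{p-1}py^p+\frac1pz^p-c|y-z|^p$. For $d=1$ this is uniform convexity, for $d=0$ it is clear, and it is linear in $d$. Hence $\sum_{i,j}\pi_iP_{ij}|f_i-f_j|^p\le C\eta$, and so $\|f-Pf\|_p\le C\eta^{1/p}$.

By interpolation between $L^2$ and $L^\infty$, there is $l=l(\gamma)$ such that $(\frac{I+P}2)^l-\pi$ has norm at most $1/2$ on $L^p$. Therefore $\|f-\pi(f)\|_p\le l\|f-Pf\|_p\le C\eta^{1/p}$. It follows that $\pi(g)\pi(f)\ge1-2\eta-C\eta^{1/p}\ge1/2$ for small $\eta$, which gives the claim.
\end{proof}

Fix this $\eta$, and set $J:=\theta Q-\eta\Pi$. Define the auxiliary free energy
\[
f(\theta,\phi):=\frac1n\log\sum_x\exp\big(\tfrac12x^TJx+\phi\,v^Tx\big),
\]
and let $\nu=\nu_{\theta,\phi}$ be the associated Gibbs measure. Put $\tau_i(x):=\sum_{j\ne i}J_{ij}x_j+\phi v_i$. The operator $L:=\sum_i(x_i-\tanh\tau_i)\partial_i$ is minus the Glauber generator. As in \eqref{eq:ibp},
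\[
\nu(G\,Lu)=\sum_i\nu\big(\sech^2(\tau_i)\,\partial_iG\,\partial_iu\big).
\]

\begin{ppn}\label{ppn:smooth}
For $|\theta-1|\le\eta/4$ and $|\phi|\le1$, all partial derivatives of $f$ of order at most six are bounded by $C$. Moreover, $\Var_\nu(G)\le C\nu(\|\nabla G\|^2)$ for all $G$.
\end{ppn}

The proof needs two lemmas and some notation. Let $\bj=(j_1,\dots,j_k)$, and let $\ba=(a^1,\dots,a^k)$ be a tuple of vectors. Write $\partial_\bj=\partial_{j_1}\cdots\partial_{j_k}$ and $\ba_\bj=\prod_ra^r_{j_r}$. Let $x^\bj$ be $x$ flipped at $j_1,\dots,j_k$. Note that $\partial_\bj=0$ unless these indices are distinct. Set
\[
\nabla^ku(x)[\ba]:=\sum_\bj\partial_\bj u(x)\,\ba_\bj,\qquad
N_{k,p}(u):=\max_x\ \max_{\|a^1\|_{(p)},\dots,\|a^k\|_{(p)}\le1}\nabla^ku(x)[\ba].
\]
For $p\ge2^k$, let $N^-_{k,p}(u):=\sum_{1\le l<k}N_{l,\,p2^{l-k}}(u)$.

Call $g=(g_i(x))_{i\le n}$ \emph{local} if $|\partial_{j_1}\cdots\partial_{j_l}g_i|\le C\prod_rA_{ij_r}$ for $0\le l\le5$. By the mean value theorem, $\tanh\tau$ and its derivatives in $(\theta,\phi)$ up to order five are local. Write $\mathcal T_g:=\sum_ig_i\partial_i$ and $(\nabla g)_{ij}:=\partial_jg_i$.

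\begin{lem}\label{lem:leib}
Let $g$ be local, $p\ge2^k$, and $\|a^r\|_{(p)}\le1$ for all $r$. Then
\begin{align*}
\nabla^k(\mathcal T_gu)(x)[\ba]={}&\sum_{i,\bj}g_i(x^\bj)\,\partial_i\partial_\bj u(x)\,\ba_\bj
+\sum_{r=1}^k\nabla^ku(x)[a^1,\dots,(\nabla g)a^r,\dots,a^k]\\
&+O\big(\sqrt\eps\,N_{k,p}(u)+N^-_{k,p}(u)\big).
\end{align*}
The first sum is $O(N_{k+1,p}(u))$, and the second is $O(N_{k,p}(u))$.
\end{lem}

\begin{proof}
We start with a multiplier bound. Let $\mathcal K(i,j_1,\dots,j_e)$ be an array with $0\le e<l$, and let $\bar{\mathcal K}_i$ be the Euclidean norm of $\mathcal K(i,\cdot)$. For every exponent $p'$ in our range,
\begin{equation}\label{eq:mult}
\Big|\sum_{i,j_1,\dots,j_{l-1}}\mathcal K(i,j_1,\dots,j_e)\,\partial_i\partial_{j_1}\cdots\partial_{j_{l-1}}u\prod_{r<l}b^r_{j_r}\Big|
\le CN_{l,p'}(u)\,\|\bar{\mathcal K}\|_{(p')}\prod_{r<l}\|b^r\|_{(p')}.
\end{equation}
To see this, let $\zeta^1,\dots,\zeta^e$ be independent uniform sign vectors, and put $Y_i=\sum\mathcal K(i,j_1,\dots,j_e)\zeta^1_{j_1}\cdots\zeta^e_{j_e}$. The sum in \eqref{eq:mult} equals $\E\,\nabla^lu[Y,\zeta^1b^1,\dots,\zeta^eb^e,b^{e+1},\dots,b^{l-1}]$. Khintchine's inequality, applied $e$ times, gives $\E\|Y\|_{(p')}\le C\|\bar{\mathcal K}\|_{(p')}$.

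The product rule on the cube is $\partial_j(gG)=G\partial_jg+g\partial_jG-2x_j\partial_jg\,\partial_jG$. So for distinct indices,
\[
\partial_\bj(g_i\partial_iu)=\sum_{I_1\sqcup I_2\sqcup I_3=[k]}\ \prod_{r\in I_2}(-2x_{j_r})\cdot\partial_{\bj(I_1\cup I_2)}g_i\cdot\partial_{\bj(I_2\cup I_3)}\partial_iu,
\]
where $\bj(I)=(j_r)_{r\in I}$. The terms with $I_1=\emptyset$ add up to $g_i(x^\bj)\partial_i\partial_\bj u$, and give the first sum in the lemma.

We now multiply a term by $\ba_\bj$ and sum over $i$ and over distinct indices. Distinctness is automatic except between $I_1$ and $I_3$. We impose it there by expanding $\prod_{r\in I_1,r'\in I_3}(1-1\{j_r=j_{r'}\})$. Only matchings $E$ between $I_1$ and $I_3$ contribute to this expansion. Sum out the unmatched indices of $I_1$, and absorb all $a^r$ with $r\in I_1$ into the kernel. We obtain an expression of the form \eqref{eq:mult}, with $l=k+1-|I_1|$ and $e=|I_2|+|E|$. By locality and Cauchy--Schwarz,
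\[
\bar{\mathcal K}_i\le C\eps^{e/2}\prod_{r\in I_1}\Big(\sum_jA_{ij}(a^r_j)^2\Big)^{1/2}.
\]
Each factor of the product, as a vector in $i$, has bounded $\|\cdot\|_{(p)}$ norm.

If $I_1=\emptyset$, the term is $O(N_{k+1,p})$. If $|I_1|=1$, it is $O(\eps^{e/2}N_{k,p})$, and the terms with $e=0$ form the second sum in the lemma. If $|I_1|\ge2$, use H\"older's inequality with $p'=p2^{l-k}\le p/|I_1|$. This bounds the term by $CN^-_{k,p}$.
\end{proof}

\begin{lem}\label{lem:max}
If $p\ge2^k$, then $N_{k,p}(u)\le C\big(N_{k,p}(Lu)+N^-_{k,p}(u)\big)$ for all $u$.
\end{lem}

\begin{proof}
Suppose $N:=N_{k,p}(u)>0$ is attained at $(x,\ba)$, so that $\|a^r\|_{(p)}=1$. Write
\[
\sT=\nabla^ku(x),\qquad \sT^i=\nabla^ku(x^i),\qquad \Delta_i=(\sT-\sT^i)[\ba]\ge0,\qquad g=\tanh\tau.
\]
Optimality in $a^r$ gives $\sT[a^1,\dots,b,\dots,a^k]=N\ell_{a^r}(b)$ for any $b$ in position $r$. Also $\partial_\bj\sum_ix_i\partial_iu=k\partial_\bj u+\sum_ix_i\partial_i\partial_\bj u$. So Lemma \ref{lem:leib} gives
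\begin{equation}\label{eq:comm}
\nabla^k(Lu)(x)[\ba]=N\sum_{r=1}^k\big(1-\ell_{a^r}((\nabla g)a^r)\big)+\mathcal J+O\big(\sqrt\eps N+N^-_{k,p}(u)\big),
\end{equation}
where
\[
\mathcal J:=\frac12\sum_i\sum_\bj\big(1-x_ig_i(x^\bj)\big)(\sT-\sT^i)_\bj\,\ba_\bj .
\]
We have $\partial_jg_i=\sech^2(\tau_i)J_{ij}+O(\eps A_{ij})$ for $j\ne i$, while $\partial_ig_i=0$ and $J_{ii}=O(\eps)$. By Lemma \ref{lem:accr}, the first term of \eqref{eq:comm} is at least $kN(\eta/4-C\eps)$. It remains to show that $\mathcal J\ge-C\eps N$.

Fix $i$, a non-empty set $I\subset[k]$, and real vectors $z^r$, $r\in I$, with $|z^r_j|\le A_{ij}$. Let $\ba^z$ be $\ba$ with $a^r$ replaced by $z^ra^r$ for $r\in I$. Put $e_i:=\sum_{r\le k}\sum_j\pi_j(\hat a^r_j)^pA_{ij}^2$, so that $\sum_ie_i\le C\eps$. We claim that for $1\le R\le c/\eps$,
\begin{equation}\label{eq:jump}
|(\sT-\sT^i)[\ba^z]|\le\Delta_i/R+CRNe_i .
\end{equation}
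For signs $\zeta\in\{-1,1\}^I$, let $\ba(\zeta)$ be $\ba$ with $a^r$ replaced by $(1+R\zeta_rz^r)a^r$ for $r\in I$. Put $l_r=\ell_{a^r}(z^ra^r)$, and note that $l_r^2\le e_i$ by Jensen's inequality. By Taylor's theorem, the product of the norms of the entries of $\ba(\zeta)$ is at most $1+R\sum_{r\in I}\zeta_rl_r+CR^2e_i$. Hence, for $\sT'\in\{\sT,\sT^i\}$, the function
\[
\zeta\mapsto N\Big(1+R\sum_{r\in I}\zeta_rl_r+CR^2e_i\Big)-\sT'[\ba(\zeta)]
\]
is non-negative. Its coefficient of $\prod_{r\in I}\zeta_r$ is therefore bounded in absolute value by its mean, which is $N-\sT'[\ba]+CNR^2e_i$. Subtracting the two coefficients gives
\[
R^{|I|}\,|(\sT-\sT^i)[\ba^z]|\le\Delta_i+2CNR^2e_i,
\]
and \eqref{eq:jump} follows.

On the bounded range of the $\tau_i$, write $\tanh y=\int\varphi(\lambda)e^{\mathrm i\lambda y}d\lambda$ with $\varphi$ a Schwartz function. With $\delta_j=-2J_{ij}x_j1\{j\ne i\}$, for distinct indices we get
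\[
g_i(x^\bj)-g_i(x)=\sum_{\emptyset\ne I\subset[k]}\int\varphi(\lambda)e^{\mathrm i\lambda\tau_i}\prod_{r\in I}\big(e^{\mathrm i\lambda\delta_{j_r}}-1\big)d\lambda .
\]
The real and imaginary parts of $e^{\mathrm i\lambda\delta_j}-1$ are at most $C|\lambda|A_{ij}$ in absolute value. So \eqref{eq:jump} applies under the integral. Since $1-x_ig_i(x)\ge c$, we obtain
\[
\mathcal J\ge\sum_i\big(c\Delta_i-C\Delta_i/R-CRNe_i\big).
\]
Taking $R$ to be a large constant gives $\mathcal J\ge-C\eps N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ppn:smooth}]
Apply Lemma \ref{lem:max} with $k=1$ to an eigenfunction of $L$. This shows that the non-zero eigenvalues of $L$ are at least $1/C$, which gives the variance bound.

For $1\le d\le5$, define $[u]_d:=n^{-1}\max_{1\le k\le d}N_{k,\,2^{5-d+k}}(u)$. Lemma \ref{lem:max}, with induction on $k$, gives $[u]_d\le C[Lu]_d$. For local $g$, Lemma \ref{lem:leib} gives $[\mathcal T_gu]_{d-1}\le C[u]_d$ when $d\ge2$. Also $\max_x|\mathcal T_gu|\le Cn[u]_1$, and $[u]_d$ increases with $d$.

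The first derivatives of $nf$ are $\nu(G)$ with $G=H$ or $G=M$. In both cases $|G|\le n$ and $[G]_5\le C$. Let $u$ solve $Lu=G-\nu(G)$ with $\nu(u)=0$. It is smooth in $(\theta,\phi)$, and $[u]_5\le C$.

Let $\mathcal D$ be a partial derivative in $(\theta,\phi)$ of order $r\in\{1,\dots,5\}$. Differentiating the equation shows that $L\mathcal Du+\mathcal D\nu(G)$ is a sum of boundedly many terms $\mathcal T_g\mathcal D'u$. Here $g$ is local, and $\mathcal D'$ has order less than $r$. By induction, $[\mathcal Du]_{5-r}\le C$ for $r\le4$. Taking $\nu$-expectations removes $L\mathcal Du$, and gives $|\mathcal D\nu(G)|\le Cn$ for $r\le5$.
\end{proof}

\subsection{Proofs of Lemma \ref{lem:crit} and Lemma \ref{lem:pl}}\label{sec:critproof}

\begin{proof}[Proof of Lemma \ref{lem:crit}]
\emph{Step 1: The Taylor coefficients of $f$.} Let $|\theta-1|\le\eta/4$ and $|\phi|\le1$. Put $u=\nu(X)$ and $\bar\tau=\nu(\tau)$. Applying the variance bound of Proposition \ref{ppn:smooth} to $b^T(X-u)$ and to its square gives
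\begin{equation}\label{eq:four}
\nu\big((b^T(X-u))^4\big)\le C\|b\|^4\qquad\text{for all }b\in\R^n.
\end{equation}
In particular $\nu((\tau_i-\bar\tau_i)^4)\le C\eps^2$. Hence $u_i=\nu(\tanh\tau_i)=\tanh\bar\tau_i+O(\eps|\bar\tau_i|+\eps^{3/2})$. Inverting $\tanh$ and using $J_{ii}=O(\eps)$, we get
\begin{equation}\label{eq:mfe}
\artanh u_i-(Ju)_i=\phi v_i+O(\eps|u_i|+\eps^{3/2}).
\end{equation}
Put $\chi_\theta:=1/(1+\eta-\theta)$ and $e:=u-\chi_\theta\phi v$. The top eigenvalue of $J$ is at most $1-\eta/2$, so the map $u\mapsto\artanh u-Ju$ is strongly monotone. For $|\phi|\le c$, it sends $\chi_\theta\phi v$ to $\phi v+O(|\phi|^3)$. Therefore
\begin{equation}\label{eq:e}
\|e\|\le C\sqrt n\,(|\phi|^3+\eps),
\end{equation}
and this bound is trivial for $c<|\phi|\le1$. Next,
\[
\artanh u_i-u_i=\tfrac13(\chi_\theta\phi v_i)^3+O(|\phi|^5+\phi^2|e_i|+e_i^2).
\]
Multiply \eqref{eq:mfe} by $v_i/n$ and sum over $i$. Since $\partial_\phi f=v^Tu/n$, this gives
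\[
\partial_\phi f=\chi_\theta\phi-\tfrac13\kappa_n\chi_\theta^4\phi^3+O(|\phi|^5+\eps|\phi|+\eps^{3/2}).
\]

Write $f_k(\theta)=\partial_\phi^kf(\theta,0)$. As $f$ is even in $\phi$, Proposition \ref{ppn:smooth} also gives $\partial_\phi f=f_2\phi+f_4\phi^3/6+O(|\phi|^5)$. Comparing the two expansions at $\phi=\eps^{1/4}$ and $\phi=2\eps^{1/4}$ yields
\[
f_2=\chi_\theta+O(\eps),\qquad f_4=-2\kappa_n\chi_\theta^4+O(\sqrt\eps).
\]
Since $f_2''$ is bounded, a difference quotient with step $\sqrt\eps$ gives $f_2'=\chi_\theta^2+O(\sqrt\eps)$. So the equation $f_2=1/\eta$ has a unique root $\theta_n^*$ in our range, and $\theta_n^*=1+O(\eps)$. Define $b_n>0$, $a_n$, $\sigma_n\ge0$ and $c_n$ by
\[
(\eta b_n)^4f_4(\theta_n^*)=-2,\quad a_n=(\eta b_n)^2f_2'(\theta_n^*),\quad \sigma_n^2=f_0''(\theta_n^*)/a_n^2,\quad c_n=nf_0'(\theta_n^*).
\]
The first three estimates of \eqref{eq:const} follow.

\emph{Step 2: The order of $\sigma_n$.} Take $\phi=0$, so that $u=0$ and $nf_0''=\Var_\nu(H)$. By Cauchy--Schwarz and the variance bound, every $G$ satisfies
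\[
c\,\big(\nu\|\nabla G\|^2\big)^2\le\big(\nu(G\,LG)\big)^2\le C\Var_\nu(G)\,\nu\|\nabla LG\|^2 .
\]
For linear $G$ we have $\|\nabla LG\|\le C\|\nabla G\|$. So the covariance matrix of $\nu$ has its eigenvalues in $[c,C]$. It follows that $\nu\|\nabla H\|^2=\nu\|t\|^2\asymp s_n^2$ and $\nu\|\tau\|^2\le Cs_n^2$. Since $LH=2H-t^T\tanh\tau$, the product rule gives $\|\nabla LH\|\le C(\|t\|+\|\tau\|+s_n)$. Hence $\Var_\nu(H)\asymp s_n^2$, as required.

\emph{Step 3: Laplace's method.} Let $X\sim\P_{\theta_n}$, and given $X$ let $\phi\sim N(\eta M/n,\eta/n)$. Then the law of $X$ given $\phi$ is $\nu_{\theta_n,\phi}$. The density of $\phi$ is proportional to $e^{nG(\phi)}$, where
\[
G(\phi):=f(\theta_n,\phi)-f_0(\theta_n)-\frac{\phi^2}{2\eta},\qquad
e^{Z_n(\theta_n)}=e^{nf_0(\theta_n)}\sqrt{\frac n{2\pi\eta}}\int e^{nG(\phi)}d\phi .
\]
By Proposition \ref{ppn:smooth}, for $|\phi|\le1$,
\[
G(\phi)=\tfrac12\big(f_2(\theta_n)-f_2(\theta_n^*)\big)\phi^2+\tfrac1{24}f_4(\theta_n)\phi^4+O(\phi^6).
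\]
So $nG(\eta b_nn^{-1/4}z)\to hz^2/2-z^4/12$ for each $z$. Also, there is $\phi_0=\phi_0(\Lambda,\gamma)\in(0,1)$ such that $G(\phi)\le C|h_n|n^{-1/2}\phi^2-c\phi^4$ for $|\phi|\le\phi_0$.

It remains to control $\phi>\phi_0$. The function $\mu:=\partial_\phi f\le1$ increases in $\phi$, and it is at least $c$ at $\phi_0$ if $\phi_0$ was chosen small. Multiply \eqref{eq:mfe} by $u_i/n$ and sum. For $\phi\in[\phi_0,1]$ and large $n$ this gives
\[
\mu(\phi-\eta\mu)\ge\frac1{3n}\sum_iu_i^4-|\theta_n-1|-C\eps\ge c\mu^4-|\theta_n-1|-C\eps>0 .
\]
So $G'=\mu-\phi/\eta<0$ on $[\phi_0,1]$. For $\phi\ge1$ we have $G'\le-\phi$. The region $|\phi|>\phi_0$ therefore makes an exponentially small contribution.

By dominated convergence, $\frac{n^{1/4}}{\eta b_n}\int e^{nG}\to e^{F(h)}$, and $n^{1/4}\phi/(\eta b_n)\to U_h$ in law and in all moments. As $M-n\phi/\eta\sim N(0,n/\eta)$, the same holds for $M/(b_nn^{3/4})$. Finally, since $f_0'''$ is bounded,
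\[
nf_0(\theta_n)-nf_0(\theta_n^*)=c_n(\theta_n-\theta_n^*)+\tfrac12\sigma_n^2h^2+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pl}]
We keep the notation of the last proof, with $\theta=\theta_n$. The event $|\phi|>1$ is exponentially unlikely and may be ignored. Put $B=Q-\Pi$ and $y=BX$, so that $t=Mv/n+y$ with $y\perp v$. The rows of $B$ have norm $O(\sqrt\eps)$.

By \eqref{eq:e}, $\|\nu(y)\|^2=\|Be\|^2\le Cn(\phi^6+\eps^2)$, which has expectation $o(s_n^2)$. Together with \eqref{eq:four} and $\E M^4=O(n^3)$, this gives
\begin{equation}\label{eq:t4}
\E\|y\|^2=O(s_n^2),\qquad \E\sum_it_i^4\le C\big(1+n\eps^2+\E\|\nu(y)\|^2\big)=o(s_n^2).
\end{equation}

Next let $G\in\{I,\,I-\theta B\}$ and $N:=BGB(I-\theta B)^{-1}$. We claim that
\begin{equation}\label{eq:quad}
\E|y^TGy-\tr N|=o(s_n^2).
\end{equation}
The variance bound gives $\Var_\nu(y^TGy)\le C(\nu\|y\|^2+s_n^2)$. So it suffices to compute $\tr(BGB\Sigma)$, where $\Sigma$ is the covariance matrix of $\nu$. We have $N(I-J)=BGB$ and
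\[
((I-J)X)_i=(X_i-\tanh\tau_i)+(\tanh\tau_i-\tau_i-J_{ii}X_i)+\phi v_i .
\]
Under $\nu$, the covariance of the first bracket with $(NX)_i$ is $N_{ii}\,\nu(\sech^2\tau_i)$, and $|N_{ii}|\le C\eps$. By \eqref{eq:four}, the second bracket has standard deviation $O(\sqrt\eps|\bar\tau_i|+\eps)$, and $(NX)_i$ has standard deviation $O(\sqrt\eps)$. Hence, using \eqref{eq:e},
\[
\tr(BGB\Sigma)=\tr N+O\Big(\eps\sum_i(|\bar\tau_i|+\sqrt\eps)\Big)=\tr N+O\big(n\eps(|\phi|+\sqrt\eps)\big).
\]
This proves \eqref{eq:quad}. For $G=I$ we have $\tr N=\varrho_n(1+o(1))$, which gives the claim on $\|t\|^2$. For $G=I-\theta B$ we have $\tr N=s_n^2-1$.

By \eqref{eq:dS}, $\partial_iS=2((I-\theta Q)t)_i+O((Q|t|^3)_i+\eps)$, where $(I-\theta Q)t=(1-\theta)Mv/n+(I-\theta B)y$. Therefore
\[
\Gamma=2y^T(I-\theta B)y+2(1-\theta)M^2/n+O\Big(\sum_it_i^4+\eps\|t\|_1\Big).
\]
Here $|1-\theta|\,\E M^2/n=O(1+\eps\sqrt n)=o(s_n^2)$, and $\E\|t\|_1=O(n^{3/4}+\sqrt n\,s_n)$. With \eqref{eq:t4} and \eqref{eq:quad}, these bounds verify all the hypotheses of Proposition \ref{ppn:stein} for $r_n=\sqrt2s_n$.
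\end{proof}

\subsection{Proof of Lemma \ref{lem:low}}\label{sec:low}

Here $\theta$ ranges over a compact neighborhood of $\theta_0$ in $(1,\infty)$, and $m,w,K,R_n$ are evaluated at $\theta$. Constants depend on this neighborhood and on $\Lambda,\gamma$. We write $o_\eps(1)$ for a quantity that tends to $0$ with $\eps$, uniformly in everything else. Recall that $n\ge c/\eps$.

The map $u\mapsto\tanh(\theta Qu)$ is monotone, and a small constant multiple of $v$ is a subsolution. So there is a fixed point $m$ with $m_*\le m_i\le1-c$, for a constant $m_*>0$. By strict concavity of $\tanh$, every positive subsolution $u$ satisfies $u\le m$, as one sees at a maximizer of $u_i/m_i$. This gives uniqueness. It also shows that $m$ is continuous in $\theta$ in the sup norm, uniformly in $n$, since $(1-\delta)m$ is a subsolution at nearby parameters.

Put $\omega:=K^{-1}m$. There is a constant $\rho<1$ with
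\begin{equation}\label{eq:rho}
\theta QK\omega=\artanh m\le\rho\,\omega .
\end{equation}
Hence $(I-\theta QK)^{-1}$ is bounded on $\ell^\infty$, and $R_n,V_n\asymp1$.

Let $\P^+$ be $\P_\theta$ conditioned on $\sum_iX_i\ge0$. We first prove a large deviation bound under $\P^+$ which holds at all scales. We use it to bound the susceptibility of a duplicated system, and then to estimate variances.

\subsubsection{A local large deviation bound}

Let $\Phi(u):=\frac\theta2u^TQu-\sum_i\mathcal I(u_i)$. Writing $u=mr$ coordinatewise, we have
\begin{equation}\label{eq:ground}
\Phi(m)-\Phi(mr)=\mathcal E(r)+\sum_i\mathcal V_i(r_i),\qquad \mathcal E(r):=\frac\theta4\sum_{i,j}Q_{ij}m_im_j(r_i-r_j)^2,
\end{equation}
where $\mathcal V_i(z):=\mathcal I(m_iz)-\mathcal I(m_i)-\frac12m_i\artanh(m_i)(z^2-1)$. The function $\mathcal V_i$ is even and vanishes at $1$. The power series of $\artanh$ gives $\mathcal V_i'(z)/(z(z^2-1))\ge m_*^4/3$. By \eqref{eq:assume}, $\mathcal E(r)\ge c\min_z\|r-z\mathbf 1\|^2$.

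It follows that $\Phi(m)-\Phi(u)\ge c\min_\pm\|u\pm m\|^2$. Now apply Proposition \ref{ppn:mf}. For fixed $\zeta\in(0,m_*]$, small $\eps$, and all $\|a\|_\infty\le1$, we get
\begin{equation}\label{eq:global}
\P^+\big(a^T(X-m)\ge\zeta n\big)\le e^{-c\zeta^2n}.
\end{equation}
In particular, $|\sum_iX_i|\le2$ has probability at most $e^{-cn}$. So, up to exponentially small errors, even statistics have the same law under $\P_\theta$ and $\P^+$, and \eqref{eq:ibp} holds under $\P^+$ for polynomially bounded functions.

\begin{lem}\label{lem:ld}
For each small $\delta>0$ there is $\beta>0$ such that, for $\eps$ small enough,
\[
\E^+e^{a^T(X-m)}\le e^{\delta\|a\|_1}\qquad\text{whenever }\|a\|_\infty\le\beta/2 .
\]
\end{lem}

\begin{proof}
By Cauchy--Schwarz, it suffices to show that for $a\in[0,\beta]^n$,
\[
\E^+e^{a^T((1-\delta)m-X)}\le1\qquad\text{and}\qquad\E^+e^{a^T(X-(1+\delta)m)}\le1 .
\]
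Consider the first bound, and put $r_0=1-\delta$. By convexity the left side is maximized at some $a=\beta1_B$. Suppose that the maximum is $e^G>1$. Then $B\ne\emptyset$. Let $\mu$ be the corresponding tilt of $\P^+$.

If $|B|>m_*n/4$, then \eqref{eq:global} gives $e^G\le e^{-c\beta\delta n}+e^{2\beta n-c\delta^2n}<1$ for small $\beta$ and $\eps$. So $|B|\le m_*n/4$.

For $i\in B$, put $Y_i=\sum_{j\notin B}Q_{ij}(r_0m_j-X_j)$. By maximality, $\mu(e^{\beta Y_i/\eps})\le1$, and so $\mu((Y_i)_+)\le\eps/\beta$. Also $d\mu/d\P^+\le e^{2\beta n}$. By Markov's inequality and \eqref{eq:global}, the event
\[
\Omega:=\Big\{\sum_{i\in B}(Y_i)_+\le\sqrt\eps\,|B|,\quad\sum_{j\notin B}X_j\ge|B|\Big\}
\]
has $\mu(\Omega)=1-o_\eps(1)$.

Condition on spins outside $B$ for which $\Omega$ holds. The constraint $\sum_iX_i\ge0$ is then automatic. So under $\P^+$ the spins in $B$ follow an Ising model with a boundary field. Let $\Psi$ be its functional from Proposition \ref{ppn:mf}.

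Given $u\in[-1,1]^B$, extend it by $r_0m$ outside $B$, and write $u=mr$. Let $r'=r\vee r_0$. Let $r''=r\vee(r_0+\delta')$ on $B$ and $r''=r_0$ elsewhere, where $\delta'\le\delta/2$ is a small constant multiple of $\delta$. We show that both truncations increase $\Phi$.

The vector $y=r'-r$ is supported on at most $n/2$ sites. Hence $\mathcal E(r)-\mathcal E(r')\ge\mathcal E(y)\ge c\|y\|^2$. The term $\mathcal V_i$ can increase only if $r_i<-r_0$. In that case $y_i\ge1$, and the increase is at most $\mathcal V_i(r_0)\le C\delta^2y_i^2$. So by \eqref{eq:ground}, $\Phi(mr')-\Phi(mr)\ge c\|y\|^2$ for small $\delta$.

Next let $z=r''-r'$. On $[r_0,r_0+\delta']$ we have $\mathcal V_i'\le-c\delta$. If $z_i>0$, then $r''_i-r''_j\le\delta'$ for all $j$. So convexity gives $\mathcal E(r'')-\mathcal E(r')\le z^T\nabla\mathcal E(r'')\le C\delta'\|z\|_1$. Thus $\Phi(mr'')-\Phi(mr')\ge c\delta\|z\|_1\ge c\|z\|^2$.

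Put $u''=mr''$. The true boundary field differs from that of the extension by $-\theta Y_i$, and $0\le u''-u\le2$. Therefore
\begin{align*}
\Psi(u'')-\Psi(u)&\ge c\|u''-u\|^2-C\sqrt\eps|B|\ \ge\ \beta\sum_{i\in B}(u''_i-u_i)-C(\beta^2+\sqrt\eps)|B|\\
&\ge\beta\sum_{i\in B}(r_0m_i-u_i)+\big(\beta\delta'm_*-C\beta^2-C\sqrt\eps\big)|B| .
\end{align*}
For small $\beta$ and $\eps$, the last bracket is at least $c\beta\delta$. Apply Proposition \ref{ppn:mf} to the conditional partition functions with and without the tilt. This gives
\[
e^{-G}=\mu\Big(e^{-\beta\sum_{i\in B}(r_0m_i-X_i)}\Big)\ge\mu(\Omega)\,e^{(c\beta\delta-C\eps^{1/4})|B|}>1,
\]
a contradiction.

For the second bound take $r_0=1+\delta$, change the sign of $Y_i$, and truncate from above at $r_0$ and then at $r_0-\delta'$. The first truncation now increases no $\mathcal V_i$, and $\mathcal V_i'\ge c\delta$ on $[r_0-\delta',r_0]$. The rest is unchanged.
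\end{proof}

Taking $a_j=\pm\beta Q_{ij}/(2\eps)$ in Lemma \ref{lem:ld}, and using that $\delta$ is arbitrary, we get
\begin{equation}\label{eq:tw}
\max_i\E^+(t_i-w_i)^2=o_\eps(1).
\end{equation}

\subsubsection{The duplicated system}

Let $X,X'$ be independent, and put
\[
Y:=\frac{X+X'}2,\qquad q:=\frac{X-X'}2,\qquad D:=\{i:X_i\ne X_i'\}=\{i:Y_i=0\}.
\]
Under $\P_\theta\otimes\P_\theta$ and given $Y$, the vector $q$ is a zero field ferromagnet on $D$ with couplings $2\theta Q$. From now on, $\langle\cdot\rangle$ and $\chi_D$ refer to this ferromagnet. Let $\P^{++}:=\P^+\otimes\P^+$.

\begin{lem}\label{lem:chi}
We have $\max_i\E^{++}\chi_D(i)^4\le C$.
\end{lem}

\begin{proof}
Fix a small constant $\delta$. Since $1_D=(1-XX')/2$, two applications of Lemma \ref{lem:ld} give
\begin{equation}\label{eq:D}
\log\E^{++}e^{a^T1_D}\le\sum_ja_j\Big(\frac{1-m_j^2}2+\delta\Big)\qquad\text{for }a\in[0,\beta/2]^n .
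\end{equation}
Let $\rho_1=(1+\rho)/2$. Call a vertex $i$ \emph{bad} if $2\theta\sum_{j\in D}Q_{ij}\omega_j>\rho_1\omega_i$, and \emph{good} otherwise.

For a list of vertices $\mathbf f=(f_1,\dots,f_r)$, define the deterministic sets
\[
\Sat(\mathbf f):=\Big\{j:\sum_{l\le r}Q_{f_lj}\ge\eps\Big\},\qquad
\mathcal C(\mathbf f):=\{f_1,\dots,f_r\}\cup\Big\{u:\sum_{j\in\Sat(\mathbf f)}Q_{uj}>\delta\Big\}.
\]
They grow with the list, and have size at most $Cr/\eps$. Call $\mathbf f$ \emph{admissible} if $f_l\notin\mathcal C(f_1,\dots,f_{l-1})$ for each $l$. We claim that every admissible list satisfies
\begin{equation}\label{eq:bad}
\P^{++}(f_1,\dots,f_r\text{ are all bad})\le e^{-cr/\eps}.
\end{equation}
Indeed, put $a_j=\eps^{-1}\omega_j\sum_lQ_{f_lj}1\{j\notin\Sat(f_1,\dots,f_{l-1})\}$, so that $0\le a_j\le2\omega_j$. If all $f_l$ are bad, admissibility and \eqref{eq:rho} give
\[
2\theta\eps\,a^T1_D\ge\rho_1\sum_l\omega_{f_l}-C\delta r,\qquad
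2\theta\eps\sum_ja_j\Big(\frac{1-m_j^2}2+\delta\Big)\le\rho\sum_l\omega_{f_l}+C\delta r,
\]
with $C$ free of $\delta$. For small $\delta$, Chernoff's bound and \eqref{eq:D}, applied to a small constant multiple of $a$, prove \eqref{eq:bad}.

We now iterate \eqref{eq:exit}, starting from $i_0=i$. At step $k$ we are at a vertex $i_k\in D\setminus(B_0\cup\dots\cup B_{k-1})$. Let $\mathbf f$ list the bad vertices among $i_0,\dots,i_{k-1}$. Apply \eqref{eq:exit} with
\[
B_k=\{i_k\}\ \text{ if $i_k$ is good},\qquad B_k=\mathcal C(\mathbf f,i_k)\setminus\mathcal C(\mathbf f)\ \text{ if $i_k$ is bad}.
\]
This produces a sum over $u_k\in B_k$ and over the next vertex $i_{k+1}$. The set $\mathcal C(\mathbf f)$ has already been removed, so $i_k\in B_k$ and the list of bad vertices stays admissible. The iteration ends because the domain shrinks.

Group the resulting terms by their length $l$ and their word $\mathbf s\in\{\text{good},\text{bad}\}^{l+1}$. Let $r$ be the number of bad letters. Given $\mathbf s$, the rules above define a deterministic set of histories $(i_0,u_0,i_1,\dots,i_l)$ with $u_k\in B_k$ and $i_{k+1}\notin B_0\cup\dots\cup B_k$. The $r$ sets $B_k$ at bad steps are disjoint, with total size at most $Cr/\eps$. So $\prod_k|B_k|\le(C/\eps)^r$ by the AM--GM inequality. We obtain
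\[
\chi_D(i)\le C\sum_{l\ge0}\sum_{\mathbf s}(C/\eps)^r\,\mathcal W_{\mathbf s},
\]
where
\[
\mathcal W_{\mathbf s}:=\sum_{\text{histories}}1\{\text{each $i_k$ is in $D$ and has type }\mathbf s_k\}\prod_{k<l}\frac{2\theta Q_{u_ki_{k+1}}\,\omega_{i_{k+1}}}{|B_k|\,\omega_{i_k}}.
\]
Sum from the last step backwards. A good step contributes at most $\rho_1$, and a bad step at most $C$. Thus $\mathcal W_{\mathbf s}\le C^r\rho_1^l$ for every $D$. On the other hand, \eqref{eq:bad} gives $\E^{++}\mathcal W_{\mathbf s}\le C^le^{-cr/\eps}$.

For $0<\vartheta\le1/4$, the $L^4$ norm of $\mathcal W_{\mathbf s}$ is at most $(\sup\mathcal W_{\mathbf s})^{1-\vartheta}(\E^{++}\mathcal W_{\mathbf s})^\vartheta$. For a small constant $\vartheta$ this is at most $C^r\rho_2^le^{-cr/\eps}$, with $\rho_2<1$. By Minkowski's inequality, the $L^4$ norm of $\chi_D(i)$ is at most
\[
C\sum_{l\ge0}\rho_2^l\big(1+C\eps^{-1}e^{-c/\eps}\big)^{l+1}\le C.\qedhere
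\]
\end{proof}

Let $\mathcal A:=\{\sum_iY_i\ge\frac12\sum_im_i\}$. By \eqref{eq:global}, $\P^{++}$ is within $e^{-cn}$ in total variation of $\P_\theta\otimes\P_\theta$ conditioned on $\mathcal A$. Since $\mathcal A$ depends only on $Y$, for every function $G$ we have
\begin{equation}\label{eq:dup}
\E^{++}G(Y,q)=\E^{++}\langle G(Y,\cdot)\rangle+O(e^{-cn}\|G\|_\infty).
\end{equation}

\begin{lem}\label{lem:var}
\begin{enumerate}
\item[(a)] If $|\partial_jG|\le1$ for all $j$, then $\Var^+(G)\le Cn$.
\item[(b)] Suppose the functions $\psi_i$ have first three derivatives bounded by $C$ on $[-\Lambda^2,\Lambda^2]$, and $\psi_i'(w_i)=0$. Then $\Var^+(\sum_i\psi_i(t_i))=o_\eps(1)\,n$.
\end{enumerate}
\end{lem}

\begin{proof}
For a statistic $G$, put $\Delta=G(Y+q)-G(Y-q)$. It is odd in $q$, so $\langle\Delta\rangle=0$. By \eqref{eq:dup}, $2\Var^+(G)$ equals $\E^{++}\langle\Delta^2\rangle$ up to an exponentially small error.

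In part (a), fact (i) gives $\langle\Delta^2\rangle\le4\langle(\sum_jq_j)^2\rangle=4\sum_j\chi_D(j)$. Now use Lemma \ref{lem:chi}.

In part (b), put $y=Qq$ and $e_i=|(QY)_i-w_i|$. Then $\Delta=\sum_i\varphi_i(y_i)$, where
\[
\varphi_i(z)=\psi_i((QY)_i+z)-\psi_i((QY)_i-z),\qquad|\varphi_i'(z)|\le C\min(1,e_i+z^2)
\]
on the interval spanned by the values of $y_i$. By facts (i) and (iii),
\[
|\langle\varphi_i(y_i)\varphi_k(y_k)\rangle|\le C\langle(e_iy_i+y_i^3)y_k\rangle\le C\big(e_i+\langle y_i^2\rangle\big)\langle y_iy_k\rangle .
\]
We have $\langle y_i^2\rangle\le\eps(Q\chi_D)_i$ and $\sum_k\langle y_iy_k\rangle\le C(Q\chi_D)_i$. Hence
\[
\langle\Delta^2\rangle\le C\sum_i\big(e_i+\eps(Q\chi_D)_i\big)(Q\chi_D)_i .
\]
The claim follows from \eqref{eq:tw}, Lemma \ref{lem:chi} and Cauchy--Schwarz.
\end{proof}

\subsubsection{Completing the proof}

\begin{proof}[Proof of Lemma \ref{lem:low}]
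\emph{Step 1: The Fisher information.} Write $G\simeq G'$ if $\Var^+(G-G')=o_\eps(1)n$. The function $G=(t-w)^T\xi$ satisfies $|\partial_iG|\le C$. So \eqref{eq:ibp} and \eqref{eq:tw} give $\E^+G^2=o_\eps(1)n$, and thus $t^T\xi\simeq w^T\xi$. By Lemma \ref{lem:var}(b), every vector $b$ with bounded entries satisfies $b^T\xi\simeq((I-\theta QK)b)^TX$. The same lemma gives
\[
2H=t^T\xi+\sum_it_i\tanh(\theta t_i)\simeq((I-\theta QK)w)^TX+(m+\theta Kw)^TQX=2w^TX .
\]
Now take $b=(I-\theta QK)^{-1}w$, so that $w^TX\simeq b^T\xi$. All these variables have variance $O(n)$ by Lemma \ref{lem:var}(a). Using \eqref{eq:ibp} and \eqref{eq:tw} again,
\[
Z_n''(\theta)=\Cov^+(b^T\xi,w^TX)+o_\eps(1)n=b^TKw+o_\eps(1)n=n\big(R_n+o_\eps(1)\big).
\]
This proves the first claim of part (a). It also proves part (b), since $w^TX>0$ with $\P^+$-probability at least $1-e^{-cn}$.

\emph{Step 2: Normality of $H$.} Here $n\to\infty$, and we only assume $\eps_n\le\eps_0$. We have $H(X)-H(X')=2(QY)^Tq$. Fix $\lambda_+,\lambda_-\ge0$, and put $b=\lambda_+(QY)_++\lambda_-(QY)_-\ge0$. By facts (iv) and (iii),
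\[
\langle e^{zb^Tq}\rangle=\prod_j(1+\alpha_jz^2),\qquad 2\sum_j\alpha_j=\langle(b^Tq)^2\rangle=:\Upsilon,\qquad\sum_j\alpha_j^2\le C\sum_i\chi_D(i)^4 .
\]
The last bound holds because the fourth cumulant of $b^Tq$ is $-12\sum_j\alpha_j^2$. So for $z\in(0,1]$, Lemma \ref{lem:chi} gives
\[
\E^{++}\big|\log\langle e^{zb^Tq}\rangle-z^2\Upsilon/2\big|\le Cz^4n.
\]
The quantity $\log\langle e^{zb^Tq}\rangle$ is a difference of two log partition functions. Each changes by at most $C$ when one coordinate of $X$ or $X'$ is flipped. By Lemma \ref{lem:var}(a), applied to each copy, its variance is at most $Cn$. Hence
\[
\E^{++}|\Upsilon-\E^{++}\Upsilon|\le C(z^2n+z^{-2}\sqrt n),
\]
which is $o(n)$ for $z=n^{-1/8}$. Also $\E^{++}\Upsilon\le Cn$.

Now take $z=\mathrm iy/\sqrt n$ in the product formula, and use \eqref{eq:dup}. Since $\sum_j\alpha_j^2=O_p(n)$, for each real $y$ we get
\[
\E^{++}e^{\mathrm iy\,b^Tq/\sqrt n}=\exp\big(-y^2\,\E^{++}\Upsilon/(2n)\big)+o(1).
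\]
Consider any subsequential limit of the pair $n^{-1/2}\big((QY)_+^Tq,\ (QY)_-^Tq\big)$. All its non-negative linear combinations are centered Gaussian. Its moment generating function is therefore entire, and agrees with a Gaussian one on a quadrant. So the limit is jointly Gaussian.

Thus every subsequential limit of $(H(X)-H(X'))/\sqrt n$ is Gaussian. By Cram\'er's theorem, independent summands of a Gaussian variable are Gaussian. So every subsequential limit of $(H-Z_n'(\theta_0))/\sqrt{I_n}$ is Gaussian too. The moment generating functions of these variables are bounded, because $Z_n''\asymp n$ near $\theta_0$. Hence the limit has mean $0$ and variance $1$. This completes part (a).

\emph{Step 3: The score.} Let $\eps_n\to0$. By \eqref{eq:tw}, symmetry, and the continuity of $m$ in $\theta$, we have $\E_{\theta_n}\min_\pm\|t\pm w\|^2=o(n)$, with $w$ evaluated at $\theta_0$. Then \eqref{eq:dS} gives $|\partial_iS|\le C$. It also shows that, up to an error $o(n)$ in $L^1$,
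\[
\Gamma=w^TK\big(2w-Q(m+\theta_0Kw)\big)=w^T(K-\theta_0KQK)w .
\]
This quantity has order $n$ by \eqref{eq:rho}. Part (c) now follows from Proposition \ref{ppn:stein}.
\end{proof}

\end{document}
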